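\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=75pt]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tp}[1]{{}^{t}{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
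\title{Multivalued Solutions of the Heat Equations\\ for Sigma Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $e$ and $q$ be coprime integers with $1<e<q$, and suppose that the $(e,q)$-curve has genus at least two. Its modality is arbitrary. We study the heat equations of Buchstaber and Leykin on the complement of the discriminant $\varDelta=0$, with no initial condition and no restriction on the singularities along $\varDelta=0$. We determine all solutions whose branches span a finite-dimensional space. They are the linear combinations of sigma functions of arbitrary level with rational characteristics and of their derivatives with respect to the characteristics. The solutions with finitely many branches are those in which no derivative occurs. The single-valued solutions are the constant multiples of the sigma function. All three statements fail in genus one.
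\end{abstract}

\section*{Introduction}

For the curve $y^2=x^3+\mu_4x+\mu_6$, Weierstrass \cite{W} found that his function $\sigma(u)$ is a solution of
\begin{equation}\label{g1}
\Big(L_0-u\frac{\partial}{\partial u}+1\Big)\varphi=0,\qquad
\Big(L_2-\frac12\frac{\partial^2}{\partial u^2}+\frac16\mu_4u^2\Big)\varphi=0,
\end{equation}
where $L_0=4\mu_4\frac{\partial}{\partial\mu_4}+6\mu_6\frac{\partial}{\partial\mu_6}$ and $L_2=6\mu_6\frac{\partial}{\partial\mu_4}-\frac43\mu_4^2\frac{\partial}{\partial\mu_6}$. If we write $\varphi=\sum c_ku^k/k!$, these equations become
\[
L_0c_k=(k-1)c_k,\qquad c_{k+2}=2L_2c_k+\tfrac13k(k-1)\mu_4c_{k-2}.
\]
When the $c_k$ are polynomials, $c_0=0$ and $c_1$ is a constant, so $\varphi$ is a multiple of $\sigma(u)$. Some assumption of this kind is necessary. Let $\varDelta$ be the discriminant and $F$ any entire function. Then $c_0=0$, $c_1=F(\mu_4^3/\varDelta)$ defines a solution whose coefficients are holomorphic and single-valued for $\varDelta\ne0$. Such solutions therefore form a space of infinite dimension.

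Buchstaber and Leykin \cite{BL04,BL08} generalised (\ref{g1}) to $(e,q)$-curves. Eilbeck, Gibbons, \^Onishi and Yasuda \cite{EGOY} gave a detailed account of this theory and asked whether the solution space has dimension one. They proved that it does for $(e,q)=(2,3)$, $(2,5)$, $(2,7)$, $(3,4)$, among homogeneous power series whose coefficients are polynomials in the parameters $\mu$. For these curves they deduced the expression of $\sigma(u)$ as $\varDelta^{-1/8}$ times a normalised theta function, up to an absolute constant. In genus two that expression is due to Grant \cite{Gr}. For hyperelliptic curves of any genus, Buchstaber and Bunkova \cite{BB}, building on \cite{BL04}, proved uniqueness among solutions that are entire in $(\mu,u)$ and polynomial at $\mu=0$. Further work on hyperelliptic curves and on some curves of positive modality is announced in \cite{EGOY}; we have not seen it. The uniqueness theorems of \cite{BL04,BB,EGOY} all assume that the solution is regular at the most singular curve $y^e=x^q$.

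We show that this assumption is needed only in genus one, and that the system can be solved in a much larger class of functions. Let the genus $g$ be at least two. The coefficients of a solution may be multivalued on the complement of $\varDelta=0$, and they may have essential singularities along $\varDelta=0$. The exponent $\frac18$ which is built into the equations may be replaced by any $\kappa\in\C$. With the usual period matrices $\omega'$, $\omega''$, $\eta'$ and $\tau=\omega'^{-1}\omega''$, put
\begin{equation}\label{sigmara}
\sigma_{r,a}(u)=\frac{\exp(-\frac12u\cdot\eta'\omega'^{-1}u)}{\varDelta^{\kappa}(\det\omega')^{1/2}}
\sum_{\xi\in\sqrt r\,(a+\Z^g)}\exp2\pi i\big(\tfrac12\xi\cdot\tau\xi+\xi\cdot\omega'^{-1}u\big)
\end{equation}
for an integer $r\ge1$ and $a\in r^{-1}\Z^g$. Our main result, Theorem \ref{main}, states the following for every $(e,q)$ with $g\ge2$.
\begin{enumerate}
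\item[(1)] The branches of a solution span a finite-dimensional space if and only if it is a finite linear combination of the $\sigma_{r,a}$ and their derivatives with respect to the characteristics.
\item[(2)] A non-zero solution has finitely many branches if and only if $\kappa\in\Q$ and it is a finite linear combination of the $\sigma_{r,a}$.
\item[(3)] A non-zero single-valued solution exists if and only if $\kappa\in\frac18+\Z$. It is then a constant multiple of $\varDelta^{\frac18-\kappa}\sigma(u)$.
\end{enumerate}
For $\kappa=\frac18$, statement (3) extends the main theorem of \cite{EGOY} to all $(e,q)$ and removes both of its initial conditions. Polynomiality in $\mu$ and quasi-periodicity in $u$ are now consequences of the equations and single-valuedness.

We shall explain the method. The heat equations say that a solution is locally the pull-back, by the period map, of a solution of the classical heat equation on the Siegel space $\HH_g$. The difficulty is that the image of the period map has large codimension in general, so one has to continue the solution far from where it is given. In genus two the image omits only the locus of products, and we prove that this locus is a removable singularity (Section \ref{S2}). Solutions on all of $\HH_g$ can be classified by their Fourier expansions (Section \ref{S3}). For general $(e,q)$ we let the curve degenerate to one with a tail of genus two (Section \ref{S4}). The result in genus two then gives a linear difference equation in $u$. This equation persists under analytic continuation, and the monodromy carries it into $2g$ independent directions. The growth estimate which results allows us to continue the solution to $\HH_g$ (Section \ref{S5}).

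Several ingredients have well-known models. The translation operators are those used in \cite{BL08,EGOY} to derive the heat equations. Proposition \ref{remove} is in the spirit of Zerner's theorem on non-characteristic hypersurfaces \cite{Z}. Theorem \ref{siegel} combines Koecher's principle with the theory of singular modular forms of Resnikoff, Freitag and Howe (see \cite{Fr,Ho}). For finite orbits it is a version, with the variable $z$ retained, of their description of forms of weight $\frac12$, and we claim no novelty for that case. Statement (2) may be compared with the theorem of Serre and Stark \cite{SS}. The main new step is the continuation theorem, Theorem \ref{continue}.

\medskip\noindent\textbf{Convention.}
We write $\ee[x]=\exp(2\pi ix)$, and $x\cdot y=\sum x_jy_j$ for column vectors. The norm $|z|$ of a vector is the largest absolute value of its entries, and the norm $\|S\|$ of a matrix is the sum of the absolute values of its entries. The matrix units are $\epsilon_{jl}$, and $\Sym(g,R)$ is the set of symmetric matrices over $R$. The principal congruence subgroup of level two is $\Sp(2g,\Z)[2]$. From now on $g\ge2$.

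\tableofcontents

\section{Preliminaries}\label{S1}

\subsection{The curves}

Let $1<e<q$ be coprime and $g=(e-1)(q-1)/2$. Since $g\geq 2$, we have $q\ge4$ and $e+q\ge7$. The $(e,q)$-curve $\mathscr C_\mu$ in Weierstrass form is the curve
\begin{equation}\label{curve}
f(x,y)=y^e-x^q-\sum_{\substack{0\le i\le q-2,\ 0\le j\le e-2\\ ie+jq<eq}}\mu_{eq-ie-jq}\,x^iy^j=0,
\end{equation}
completed by one smooth point $\infty$. We give $x$, $y$, $\mu_j$ the weights $e$, $q$, $j$; this defines an action of $\C^\times$ on the family. Let $\C^n$ be the space of the $\mu_j$, and let $\varDelta$ be a reduced equation of the set of singular curves. We put
\[
B=B_{e,q}=\{\mu\in\C^n\mid\varDelta(\mu)\ne0\}
\]
and denote its universal cover by $\widetilde B$. On $\widetilde B$ we fix a locally constant symplectic basis $\{\alpha_j,\beta_j\}$ of $H_1(\mathscr C_\mu,\Z)$. The monodromy group is $\Mon\subset\Sp(2g,\Z)$.

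\begin{lemma}\label{mon}
The polynomial $\varDelta$ is irreducible, and its general zero corresponds to a curve with one node. The vanishing cycles generate $H_1(\mathscr C_\mu,\Z)$, and $\Mon$ is generated by their transvections. Moreover $\Mon\supset\Sp(2g,\Z)[2]$.
\end{lemma}

\begin{proof}
The equations $f=f_x=f_y=0$ can be solved for the coefficients of $1,x,y$ in $f$; if $e=2$, they can be solved for $y$ and the coefficients of $1,x$. So they define an affine space, and $\varDelta$ is irreducible. For general $\mu$, the polynomial $f$ is a Morse function with distinct critical values. After rescaling by $\C^\times$ it is a Morsification of $y^e-x^q$, whose Milnor fibre is the affine part of $\mathscr C_\mu$. The group $\pi_1(B)$ is generated by meridians of $\varDelta=0$, which are all conjugate. Picard--Lefschetz theory \cite[Chapters 1--3]{AGV} now gives the assertions on nodes, vanishing cycles and transvections. It also shows that the vanishing cycles form one orbit. Two of them have intersection number $1$, because the family contains a versal deformation of a singularity $A_4$ (Lemmas \ref{rational} and \ref{versal} below).

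Janssen's theorem \cite[Theorem 2.5]{J} states the following for a unimodular skew-symmetric lattice. Suppose that a generating subset is a single orbit of the group generated by its transvections, and contains two elements with product $1$. Then this group contains the congruence subgroup of level two. This gives the last assertion.
\end{proof}

\subsection{The heat equations}

As in \cite{EGOY,N}, we take $g$ holomorphic forms and $g$ forms of the second kind which make up a symplectic basis of the first de Rham cohomology. They are homogeneous and have the shape $h\,dx/f_y$ with $h\in\Q[\mu,x,y]$. For a cycle $v$, let $\omega(v)$ and $\eta(v)\in\C^g$ be the periods of the two groups of forms. Let $\omega',\eta'$ be the matrices of periods over the $\alpha_j$, and $\omega'',\eta''$ those over the $\beta_j$. Then $\tau=\omega'^{-1}\omega''\in\HH_g$, and Legendre's relation says that
\begin{equation}\label{legendre}
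A=\eta'\omega'^{-1}\ \text{is symmetric},\qquad \eta''-A\omega''=2\pi i\,\tp\omega'^{-1}.
\end{equation}
For a holomorphic vector field $L$ on $B$, the equation
\begin{equation}\label{GM}
L\begin{bmatrix}\omega'&\omega''\\ \eta'&\eta''\end{bmatrix}
=\begin{bmatrix}-\sbb&\sa\\-\scc&\tp\sbb\end{bmatrix}
\begin{bmatrix}\omega'&\omega''\\ \eta'&\eta''\end{bmatrix}
\end{equation}
defines single-valued matrices $\sa,\sbb,\scc$ on $B$, with $\sa$ and $\scc$ symmetric. We put
\[
H^L=\tfrac12\,\partial_u\cdot\sa\,\partial_u+(\sbb u)\cdot\partial_u+\tfrac12\,u\cdot\scc u+\tfrac12\tr\sbb .
\]
For $\kappa\in\C$ we consider the system
\begin{equation}\label{system}
\big(L-H^L+\kappa\,L\log\varDelta\big)\varphi=0\qquad\text{for all }L.
\end{equation}
The operator is linear in $L$ over the functions on $B$, so it is enough to let $L$ run through a frame. In modality zero the $2g$ polynomial vector fields of \cite{EGOY} are a frame on $B$, and the system studied there is (\ref{system}) with $\kappa=\frac18$.

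\begin{definition}
A \emph{solution} of (\ref{system}) is a formal power series in $u$ which satisfies it and whose coefficients are holomorphic on $\widetilde B$. Its \emph{branches} are its images under $\pi_1(B)$. It is \emph{of finite determination} if they span a finite-dimensional space over $\C$.
\end{definition}

\subsection{Theta functions}\label{theta}

The classical heat equation for a function $\vartheta$ of $(\tau,z)\in\HH_g\times\C^g$ is
\begin{equation}\label{heat}
d\vartheta=\frac1{4\pi i}\sum_{j,l}d\tau_{jl}\,\frac{\partial^2\vartheta}{\partial z_j\partial z_l},
\end{equation}
where $d$ is taken at fixed $z$. It is satisfied by $E_\xi=\ee[\frac12\xi\cdot\tau\xi+\xi\cdot z]$ for every $\xi\in\C^g$. It is preserved by the following two kinds of operators. For $v=\sum(x_j\alpha_j+y_j\beta_j)$ with $x,y\in\C^g$, put
\[
(\pi(v)\vartheta)(\tau,z)=\ee\big[\tfrac12y\cdot\tau y+y\cdot z+\tfrac12x\cdot y\big]\,\vartheta(\tau,z+x+\tau y).
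\]
We have $\pi(v)\pi(v')=\ee[\frac12\langle v,v'\rangle]\pi(v+v')$, where $\langle\alpha_j,\beta_j\rangle=1$. For $M=\left[\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right]\in\Sp(2g,\Z)$, put $Y=M_3\tau+M_4$ and
\begin{equation}\label{slash}
(\vartheta|M)(\tau,z)=(\det Y)^{-1/2}\,\ee\big[-\tfrac12z\cdot Y^{-1}M_3z\big]\,\vartheta(M\tau,\tp Y^{-1}z),
\end{equation}
where either sign of the square root is allowed. This operation permutes the $\pi(v)$ through the linear action of $\Sp(2g,\Z)$ on cycles. The element acting as $\tau\mapsto-\tau^{-1}$ is denoted by $J$.

Let $\Theta$ be the linear span of the series
\[
\theta_{r,a}=\sum_{\xi\in\sqrt r\,(a+\Z^g)}E_\xi\qquad(r=1,2,\dots;\ a\in r^{-1}\Z^g).
\]
For squarefree $d\ge1$, let $\Theta_d$ be the span of those with $\sqrt r\in\sqrt d\,\Q$. Then $\Theta=\bigoplus_d\Theta_d$. The space $\Theta_1$ is spanned by the theta functions with rational characteristics,
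\[
\theta[m]=\sum_{k\in\Z^g}\ee\big[\tfrac12(k+a)\cdot\tau(k+a)+(k+a)\cdot(z+b)\big],\qquad m=(a,b)\in\Q^{2g}.
\]
By the transformation formula of theta functions \cite{I}, each $\Theta_d$ is stable under (\ref{slash}), and every element of $\Theta$ has a finite orbit.

Let $\widehat\Theta$ be the space generated from $\Theta$ by the operators $\frac{d}{dt}\pi(tv)|_{t=0}$. These give the derivatives with respect to the characteristics. For a polynomial $p$ in $g$ variables we write
\[
[p]_\xi=p(\partial/\partial\xi)E_\xi .
\]
The operators for $v=\alpha_j$ and $v=\beta_j$ send $E_\xi$ to $2\pi i\xi_jE_\xi$ and $\partial E_\xi/\partial\xi_j$. Hence $\widehat\Theta$ is spanned by the series $\sum_{\xi\in\sqrt r(a+\Z^g)}[p_\xi]_\xi$ in which $p_\xi$ depends polynomially on $\xi$. Each element of $\widehat\Theta$ lies in a finite-dimensional subspace which is stable under (\ref{slash}). Finally we put
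\begin{equation}\label{PN}
P_N(v)=\prod_{r=1}^N\big(\pi(\sqrt r\,v)-1\big)^N .
\end{equation}
Since $\sqrt r(a+\Z^g)\subset r^{-1/2}\Z^g$, each element of $\widehat\Theta$ is killed by $P_N(\alpha_1)$ for all large $N$.

\subsection{Passage to the classical heat equation}

Let $G_0=(\det\omega')^{-1/2}\exp(-\frac12u\cdot Au)$ and $X_v=\omega(v)\cdot\partial_u+\eta(v)\cdot u$. The following lemma is a reformulation of the primary heat equation of \cite{BL08,EGOY}.

\begin{lemma}\label{gauge}
The substitution $\varphi=\varDelta^{-\kappa}G_0\,\vartheta$, $z=\omega'^{-1}u$ turns {\rm(\ref{system})} into the pull-back of {\rm(\ref{heat})} by $\tau:\widetilde B\to\HH_g$. It turns $X_v$ into $\frac d{dt}\pi(tv)|_{t=0}$. A deck transformation $\gamma$ with monodromy matrix $M$ acts on $\vartheta$, up to a constant factor, by formula {\rm(\ref{slash})} with $\vartheta(\gamma\mu,\cdot)$ in place of $\vartheta(M\tau,\cdot)$.
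\end{lemma}

\begin{proof}
The factor $\varDelta^{-\kappa}$ removes the last term of the operator. From (\ref{legendre}) and (\ref{GM}),
\[
L\omega'=(\sa A-\sbb)\omega',\qquad LA=-\scc+\tp\sbb A+A\sbb-A\sa A,\qquad L\tau=2\pi i\,\omega'^{-1}\sa\,\tp\omega'^{-1}.
\]
The first two formulae give $(L-H^L)G_0=0$ and $Lz=\omega'^{-1}(\sbb-\sa A)u$. Hence
\[
G_0^{-1}(L-H^L)(G_0\vartheta)=L\vartheta-\tfrac12\,\partial_u\cdot\sa\,\partial_u\vartheta,
\]
where $L\vartheta$ is taken at fixed $z$. By the third formula this gives (\ref{heat}). The assertion on $X_v$ follows from $\omega(v)=\omega'(x+\tau y)$ and $\eta(v)=A\omega(v)+2\pi i\,\tp\omega'^{-1}y$. Under $\gamma$, the matrices $\omega'$ and $A$ become $\omega'\,\tp Y$ and $A+2\pi i\,\tp\omega'^{-1}Y^{-1}M_3\,\omega'^{-1}$, which gives the last assertion.
\end{proof}

\section{Heat equations along a holomorphic map}\label{S2}

Let $U$ be a connected complex manifold and $\tau:U\to\HH_g$ a holomorphic map. A \emph{solution along} $\tau$ is a formal power series $\vartheta$ in $z$, with coefficients holomorphic on $U$, which satisfies the pull-back of (\ref{heat}). Thus for every tangent vector $L$,
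\[
L\vartheta=Q_L(\partial_z)\vartheta,\qquad Q_L(\zeta)=\frac1{4\pi i}\sum_{j,l}L(\tau_{jl})\zeta_j\zeta_l .
\]

\begin{definition}
A subspace of a tangent space of $U$ is \emph{elliptic} if the quadrics $Q_L$, for $L$ in this subspace, have no common zero in $\C^g\setminus\{0\}$.
\end{definition}

Ellipticity is an open condition. It does not change if $\tau$ is composed with an element of $\Sp(2g,\Z)$. We say that an entire function $\psi$ has \emph{type at most} $C$ if $|\psi(z)|\le K\exp(C|z|^2)$ for some $K$.

\subsection{Local theory}

\begin{lemma}\label{unique}
If a solution along $\tau$ is the zero series at one point of $U$, it is zero.
\end{lemma}

\begin{proof}
Each derivative of $\vartheta$ in the coordinates of $U$ is obtained from $\vartheta$ by a differential operator in $z$. So all the coefficients of $\vartheta$ vanish to infinite order at that point.
\end{proof}

\begin{lemma}\label{growth}
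Let $(s,t)$ be local coordinates on $U$, where $s=(s_1,\dots,s_p)$, and suppose that the span of the $\partial/\partial s_i$ is elliptic at the origin. There are $R,C>0$ with the following property. If $|t|<R$ and $\vartheta$ is a solution along $\tau(\cdot,t)$ on $|s|<3R$, then $\vartheta$ converges on $\{|s|<R\}\times\C^g$, and $\vartheta(s,\cdot)$ has type at most $C$ for $|s|<R$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the quadric of $\partial/\partial s_i$. By the Nullstellensatz there is $k_0\ge2$ such that, at the origin, every form of degree $k_0$ lies in the ideal of the $Q_i$. A surjective linear map depending holomorphically on parameters has a local holomorphic right inverse. So each monomial of degree $k_0$ can be written as $\sum_iF_iQ_i$, where the $F_i$ are forms of degree $k_0-2$ with coefficients holomorphic and bounded for $|s|<3R$, $|t|<R$, if $R$ is small.

Put $c_I(s)=\partial_z^I\vartheta(s,0)$. We replace $Q_i(\partial_z)\vartheta$ by $\partial\vartheta/\partial s_i$. Then each $c_I$ of order $k\ge k_0$ is a linear combination of the $\partial c_{I'}/\partial s_i$ with $I'$ of order $k-2$. The number of terms and the coefficients are bounded independently of $I$ and $t$. Let $N_k(r)$ be the maximum of the $|c_I|$ of order $k$ on $|s|\le r$. Cauchy's inequality gives
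\[
N_k(r)\le (C_1/\varepsilon)\,N_{k-2}(r+\varepsilon)\qquad(k\ge k_0,\ r+\varepsilon\le2R).
\]
We apply this $m\le k/2$ times with $\varepsilon=R/m$, until the order is less than $k_0$. The result is
\begin{equation}\label{coef}
N_k(R)\le K\,(C_2k)^{k/2}\qquad(k\ge1).
\end{equation}
Here $K$ depends on $\vartheta$, but $C_2$ depends neither on $\vartheta$ nor on $t$. The Taylor series of $\vartheta$ is therefore dominated by a multiple of $\sum_k(C_3|z|)^k/\sqrt{k!}$. By the Cauchy--Schwarz inequality this sum is at most $\sqrt2\exp(C_3^2|z|^2)$.
\end{proof}

\begin{corollary}\label{converge}
If the tangent space of $U$ is elliptic at one point, then every solution along $\tau$ is holomorphic on $U\times\C^g$.
\end{corollary}

\begin{proof}
The points where the tangent space is not elliptic form a proper analytic subset $Z$. Estimates of the form (\ref{coef}) hold locally uniformly outside $Z$. Through a point of $Z$ there is a small disc whose boundary avoids $Z$. The maximum principle on the nearby parallel discs gives such an estimate near this point as well.
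\end{proof}

\begin{lemma}\label{cauchy}
Let $\tau_0\in\HH_g$, and let $\psi$ have type at most $C$. Then {\rm(\ref{heat})} has a holomorphic solution $\Phi$ on $\{\|\tau-\tau_0\|<\exp(-2C)\}\times\C^g$ with $\Phi(\tau_0,\cdot)=\psi$.
\end{lemma}

\begin{proof}
Put
\[
\Phi=\sum_{m\ge0}\frac1{m!}\Big(\frac1{4\pi i}\,\partial_z\cdot(\tau-\tau_0)\partial_z\Big)^m\psi .
\]
By Cauchy's inequality on a polydisc of radius $\sqrt m$, a derivative of $\psi$ of order $2m$ is bounded by $K(2m)!\,m^{-m}\exp(2C|z|^2+2Cm)$. Since $(2m)!\le4^m\,m!\,m^m$, the $m$-th term is at most $K\exp(2C|z|^2)\big(\exp(2C)\|\tau-\tau_0\|/\pi\big)^m$. So the series converges, and it satisfies (\ref{heat}) by termwise differentiation.
\end{proof}

Note that the radius in this lemma does not depend on the constant $K$.

\subsection{Removable singularities}

\begin{proposition}\label{remove}
Let $D\subset U$ be a smooth closed hypersurface whose tangent spaces are all elliptic. Every solution along $\tau$ on the universal cover of $U\setminus D$ comes from a solution on the universal cover of $U$, and the latter is entire in $z$.
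\end{proposition}

\begin{proof}
Take coordinates $(s,t)$ at a point of $D$ with $D=\{t=0\}$, and take $R,C$ from Lemma \ref{growth}. Choose a polydisc $U'$ around the origin, of radius less than $R$, such that $\tau(U')$ has diameter less than $\exp(-2C)$. Fix $(0,t_0)\in U'$ with $t_0\ne0$, and consider any branch of the solution there. It is defined on the whole slice $t=t_0$, $|s|<3R$, so its value at $(0,t_0)$ has type at most $C$. Lemma \ref{cauchy} gives a solution $\Phi$ on a neighbourhood of $\tau(U')$ with this initial value. By Lemma \ref{unique} the branch equals $\tau^*\Phi$. Thus every branch is single-valued on $U'\setminus D$ and extends to $U'$.

The kernel of $\pi_1(U\setminus D)\to\pi_1(U)$ is generated by meridians of $D$, and the extension follows. It is entire in $z$ by Corollary \ref{converge}.
\end{proof}

\begin{corollary}\label{genus2}
Every solution along the period map $\widetilde B_{2,5}\to\HH_2$ is the pull-back of a holomorphic solution of {\rm(\ref{heat})} on $\HH_2\times\C^2$.
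\end{corollary}

\begin{proof}
The space $B_{2,5}$ classifies curves of genus two with a Weierstrass point and a non-zero tangent vector at it. So $\widetilde B_{2,5}$ is a bundle with fibre $\C$ over the Teichm\"uller space of genus two. Let $D\subset\HH_2$ be the locus of products of elliptic curves. It is the disjoint union of the $\Sp(4,\Z)$-translates of $\{\tau_{12}=0\}$. By Torelli's theorem, the Teichm\"uller space is the universal cover of $\HH_2\setminus D$ (see \cite{Me}). A solution is constant on the fibres $\C$, since $\tau$ is constant there. So it is a solution on the universal cover of $\HH_2\setminus D$.

The quadrics of the tangent space of $\{\tau_{12}=0\}$ are spanned by $\zeta_1^2$ and $\zeta_2^2$. Hence Proposition \ref{remove} applies with $U=\HH_2$, which is simply connected.
\end{proof}

\subsection{Continuation by difference equations}

\begin{proposition}\label{difference}
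Let $\vartheta$ be a solution along $\tau:U\to\HH_g$ which is holomorphic on $U\times\C^g$. Suppose that $P_N(v_i)\vartheta=0$ for a basis $v_1,\dots,v_{2g}$ of the space $\R^{2g}$ of real cycles. Then $\vartheta=\tau^*\Phi$ for a unique holomorphic solution $\Phi$ of {\rm(\ref{heat})} on $\HH_g\times\C^g$.
\end{proposition}

\begin{proof}
Fix $\tau_0\in\HH_g$. We first show that an entire function $\psi$ which satisfies these difference equations at $\tau_0$ has type at most
\[
C(\tau_0)=1+\pi\|(\im\tau_0)^{-1}\| .
\]
For real $v=(x,y)$ put
\[
F(v)=|(\pi(v)\psi)(0)|=\exp(-\pi\,y\cdot(\im\tau_0)y)\,|\psi(x+\tau_0y)| .
\]
Expanding (\ref{PN}) gives a finite sum $P_N(v_i)=\sum_tp_t\,\pi(tv_i)$ with $0\le t\le\ell$. Here $p_0=\pm1$, $p_\ell=1$, and every other $t$ lies in $[1,\ell-1]$. Apply $\pi(w)$ to the equation, for real $w$, and put $z=0$. The factors in the multiplication law of $\pi$ have absolute value $1$. So with $K=\sum|p_t|$ we get
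\[
F(w+\ell v_i)\le K\max_{0\le t\le\ell-1}F(w+tv_i),\qquad F(w)\le K\max_{1\le t\le\ell}F(w+tv_i).
\]
By iteration, $F(w+tv_i)\le K^{1+|t|}\max_{0\le t'\le\ell}F(w+t'v_i)$ for all real $w$ and $t$. Using this for $i=1,\dots,2g$ in turn, we see that $F$ grows at most exponentially on $\R^{2g}$. This proves the bound on the type.

Now take $s_0\in U$ and $\tau_0=\tau(s_0)$. Lemma \ref{cauchy} gives a solution $\Phi$ near $\tau_0$ with value $\vartheta(s_0,\cdot)$. The functions $P_N(v_i)\Phi$ are solutions which vanish at $\tau_0$, so they vanish identically. The type bound therefore holds at every point to which $\Phi$ can be continued. Since $C(\tau)$ is bounded on any compact path in $\HH_g$, Lemmas \ref{cauchy} and \ref{unique} continue $\Phi$ along the path in steps of a fixed size. As $\HH_g$ is simply connected, $\Phi$ extends to all of it. The equality $\vartheta=\tau^*\Phi$ and the uniqueness follow from Lemma \ref{unique}.
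\end{proof}

\section{Solutions on the Siegel space}\label{S3}

\subsection{Solutions of finite determination}

\begin{theorem}\label{siegel}
Let $\Phi$ be a holomorphic solution of {\rm(\ref{heat})} on $\HH_g\times\C^g$, with $g\ge2$. Let $M$ run through a subgroup of finite index in $\Sp(2g,\Z)$. If the functions $\Phi|M$ span a finite-dimensional space, then $\Phi\in\widehat\Theta$. If they are finite in number, then $\Phi\in\Theta$.
\end{theorem}

\begin{proof}
Either hypothesis remains true when $M$ runs through all of $\Sp(2g,\Z)$. Let $\mathcal E$ be the span of all the $\Phi|M$. Put $k=\dim\mathcal E$ in the first case and $k=0$ in the second.

\smallskip\noindent
(i) \emph{The Fourier expansion.}
The group $\Sym(g,\Z)$ acts on $\mathcal E$ by $\tau\mapsto\tau+S$. Its finitely many eigencharacters are permuted by $\mathrm{SL}(g,\Z)$, which acts by $S\mapsto VS\,\tp V$. So for some $m\ge1$ they are fixed by all $V=1+m\epsilon_{jl}$ with $j\ne l$. Taking $S=\epsilon_{jl}+\epsilon_{lj}$ and $S=\epsilon_{ll}$, we see that they are trivial on
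\[
2m\epsilon_{jj}\quad\text{and}\quad m(\epsilon_{jl}+\epsilon_{lj})+m^2\epsilon_{jj}.
\]
These matrices generate a subgroup of finite index. Hence there is $N\ge1$ such that $N\,\Sym(g,\Z)$ acts unipotently on $\mathcal E$. In the second case we choose $N$ so that it acts trivially.

Taking logarithms of these commuting unipotent operators, we can write each element of $\mathcal E$ as a polynomial in $\tau$, of degree at most $k$, with periodic coefficients. Thus
\[
\Phi=\sum_{T\in N^{-1}\Sym(g,\Z)}c_T(\tau,z)\,\ee[\tfrac12\tr T\tau],
\]
where $c_T$ is a polynomial in $\tau$ of degree at most $k$. The expansion is unique and converges absolutely and locally uniformly. So each term satisfies (\ref{heat}).

Put $\zeta=\partial_z/2\pi i$. Equation (\ref{heat}) says that $\zeta_j\zeta_l-T_{jl}$ acts on $c_T$ as a constant multiple of $\partial/\partial\tau_{jl}$. So $c_T$ is killed by $I_T^{\,k+1}$, where $I_T$ is the ideal generated by all $\zeta_j\zeta_l-T_{jl}$. This is the unit ideal unless $T=\xi\,\tp\xi$ for some $\xi\in\C^g$. If $\xi\ne0$, it is the ideal of the two reduced points $\pm\xi$. Then, for fixed $\tau$, the function $c_T$ is a sum of $\ee[\pm\xi\cdot z]$ multiplied by polynomials in $z$ of degree at most $k$. Similarly $c_0$ is a polynomial in $z$. For fixed $\tau$, the functions $[p]_\xi$ give all polynomial multiples of $\ee[\xi\cdot z]$, with the same degree as $p$. By Lemma \ref{unique} we obtain
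\begin{equation}\label{expansion}
\Phi=\sum_\xi[p_\xi]_\xi,\qquad \deg p_\xi\le k\ \text{ for }\xi\ne0,
\end{equation}
where the terms $\pm\xi$ are taken together and the $p_\xi$ are unique. If $\xi\ne0$ occurs, all the $\xi_j\xi_l$ lie in $N^{-1}\Z$. Hence $\xi\in(\sqrt d/N)\Z^g$ for a unique squarefree integer $d$, which might be negative. We call $d$ the class of $\xi$. All this holds, with the same $N$ and $k$, for every element of $\mathcal E$.

\smallskip\noindent
(ii) \emph{The coefficients on a line.}
Write $\xi=(x,\xi')$ with $\xi'\in\C^{g-1}$. Fix $\xi'\ne0$ with $\xi'\in(\sqrt d/N)\Z^{g-1}$, and put $h=N/\sqrt d$. Let $\Phi^{\xi'}$ be the part of (\ref{expansion}) with this $\xi'$. Every $x$ which occurs in it lies in $h^{-1}\Z$.

We can obtain $\Phi^{\xi'}$ from $\Phi$ in two steps. First take the terms of frequency $\xi'\,\tp\xi'$ in the expansion with respect to the lower right block of $\tau$. Then separate $\xi'$ from $-\xi'$ by a fixed polynomial in $\partial/\partial z_2,\dots,\partial/\partial z_g$. Let $J_1\in\Sp(2g,\Z)$ be the partial inversion, which exchanges $\alpha_1$ and $\beta_1$ up to sign and fixes the other basis elements. It commutes with the translations of that block and with those derivatives. Therefore
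\[
\Phi^{\xi'}|J_1=(\Phi|J_1)^{\xi'} .
\]
The right side is killed by $(\pi(h\alpha_1)-1)^{k+1}$, by step (i) for $\Phi|J_1$. It follows that $\Phi^{\xi'}$ is killed by $(\pi(h\beta_1)-1)^{k+1}$.

Now $\pi(h\beta_1)[p]_{(x,\xi')}=[p]_{(x+h,\xi')}$. So the function $x\mapsto p_{(x,\xi')}$, extended by zero, has vanishing differences of order $k+1$ with step $h$. On each coset of $h\Z$ it is thus a polynomial in $x$ of degree at most $k$.

Suppose that it is not zero on some coset. Then it is non-zero at all but finitely many points of the coset. This forces $h\in h^{-1}\Z$, that is, $d\mid N^2$. It also forces $d>0$. Indeed, if $d<0$, then $\xi$ is purely imaginary, and $|E_\xi|$ grows at least like $\exp(c|x|^2)$ along the coset for some $c>0$. The quotient $[p_\xi]_\xi/E_\xi$ is a polynomial in $x$ which is not zero for general $(\tau,z)$. So the terms of the convergent series $\Phi^{\xi'}$ would be unbounded.

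\smallskip\noindent
(iii) \emph{The coefficients on a lattice.}
Step (ii) applies to each coordinate. Since $g\ge2$, every $\xi\ne0$ lies on a line which is parallel to a coordinate axis but is not that axis. So only the positive divisors $d$ of $N^2$ occur as classes. For such $d$, the number $r=h^2$ is a positive integer, and each coset $\Lambda$ of $h\Z^g$ in $h^{-1}\Z^g$ has the form $\sqrt r(a+\Z^g)$ with $a\in r^{-1}\Z^g$.

The points of $\Lambda$ with no zero coordinate form a product of infinite sets. On this product, $\xi\mapsto p_\xi$ is a polynomial of degree at most $k$ in each variable separately, so it is a polynomial function of $\xi$. By step (ii) and induction on the number of zero coordinates, the same polynomial function gives $p_\xi$ on all of $\Lambda\setminus\{0\}$. Hence there is $\Psi\in\widehat\Theta$ with the same coefficients as $\Phi$ for all $\xi\ne0$. If $k=0$, then $\Psi\in\Theta$.

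\smallskip\noindent
(iv) \emph{The constant term.}
The difference $\Phi_0=\Phi-\Psi$ has the form $[p]_0$, so it is a polynomial in $(\tau,z)$. It lies in a finite-dimensional stable space. By step (i) there is $N'\ge1$ such that $(\Phi_0|J)(\tau+mN'1_g,z)$ is a polynomial in $m\in\Z$. By (\ref{slash}) this expression tends to $0$ as $m\to\infty$. So it is zero, and $\Phi=\Psi$.
\end{proof}

\subsection{Invariant lines}

\begin{proposition}\label{line}
If $\Phi\in\Theta$ spans a line which is stable under $\Sp(2g,\Z)[2]$, then $\Phi$ is a constant multiple of $\theta[m]$ for some $m\in(\frac12\Z)^{2g}$.
\end{proposition}

\begin{proof}
Let $\Phi_d=\sum c(\xi)E_\xi$ be a non-zero component of $\Phi$ in $\Theta_d$. It also spans a stable line. Let $Z$ be the support of $c$. The translations $\tau\mapsto\tau+2S$ show that $\xi\cdot S\xi\bmod\Z$ is constant on $Z$ for each $S\in\Sym(g,\Z)$. The matrices $1+2\epsilon_{jl}\in\mathrm{SL}(g,\Z)$ show that $Z$ is stable under $\xi_j\mapsto\xi_j+2\xi_l$ for $j\ne l$.

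Taking $S=\epsilon_{jl}+\epsilon_{lj}$, we find $4\xi_l^2\in\Z$. So every $\xi\in Z$ has the form $\frac12\sqrt d\,k$ with $k\in\Z^g$. Taking $S=\epsilon_{jj}$ and using $4\nmid d$, we find that the parity of $k_j$ is constant on $Z$. Therefore $\Phi_d$ is an eigenvector of each $\pi(\alpha_j/\sqrt d)$ with eigenvalue $\pm1$.

Since $\Sp(2g,\Z)[2]$ is a normal subgroup, the same holds for $\Phi_d|J$. So $\Phi_d$ is also an eigenvector of each $\pi(\beta_j/\sqrt d)$ with eigenvalue $\pm1$. The commutator of $\pi(\alpha_1/\sqrt d)$ and $\pi(\beta_1/\sqrt d)$ is $\ee[1/d]$, and hence $d=1$. Thus $\Phi=\Phi_1$ has the quasi-periodicity of some $\theta[m]$ with $m$ half-integral. The two functions are proportional for any fixed $\tau$, and then for all $\tau$ with the same factor by Lemma \ref{unique}.
\end{proof}

\section{A degeneration with a tail of genus two}\label{S4}

\subsection{A rational $(e,q)$-curve}

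Recall that $A_4$ is the singularity $y^2=x^5$. In the next proof, the exclusion of triple points and tangencies follows Zariski's classical deformation argument.

\begin{lemma}\label{rational}
The family {\rm(\ref{curve})} contains a rational curve whose singularities are one point of type $A_4$ and $g-2$ nodes.
\end{lemma}

\begin{proof}
Consider the pairs of monic polynomials of degrees $e$ and $q$ of the form
\[
x(t)=x_2t^2+x_3t^3+\cdots,\qquad y(t)=y_4t^4+y_5t^5+\cdots .
\]
A general pair has the following properties: $x_2\ne0$; $x_2y_5-2x_3y_4\ne0$; the polynomials $x/t^2$ and $y/t^4$ are coprime; the polynomials $x'/t$ and $y'/t^3$ are coprime. For the second property, note that $x_3=y_4=1$ and $y_5=0$ when $q=4$.

The monomials $x^iy^j$ with $j<e$ have distinct degrees in $t$ and form a basis of $\mathcal R=\C[x(t),y(t)]$. Comparing degrees, we see that the image curve has an equation $y^e-x^q+(\text{terms of weight less than }eq)=0$. A substitution $y\mapsto y+p(x)$, $x\mapsto x+c$ brings it to the form (\ref{curve}). The sum of its $\delta$-invariants is $\dim\C[t]/\mathcal R$. This is the number $g$ of gaps of the semigroup generated by $e$ and $q$.

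Only $t=0$ maps to the origin. There the singularity is $A_4$, because $x$ has order $2$ and $y-y_4x^2/x_2^2$ has order $5$. Elsewhere the map is an immersion. Since $A_4$ has $\delta$-invariant $2$, it remains to show that the other singularities of a general member are nodes.

Suppose not. Then, on an open set of parameters, there are distinct non-zero $t_1,\dots,t_k$, depending holomorphically on the parameters, which have a common image $P$. Here either $k=3$, or $k=2$ and the two branches are tangent. This remains true if we enlarge the family by the substitutions $(x,y)\mapsto(x+c_1,y+c_2x)$. For an infinitesimal variation $(\dot x,\dot y)$ in the enlarged family, put $\mathsf n=x'\dot y-y'\dot x$. Differentiating $(x,y)(t_i)=P$ gives
\[
\mathsf n(t_i)=x'(t_i)\dot P_2-y'(t_i)\dot P_1 .
\]
So the vectors $(\mathsf n(t_1),\dots,\mathsf n(t_k))$ lie in a proper subspace of $\C^k$.

On the other hand, $\dot x$ can be any multiple of $t^2$ of degree less than $e$, and $\dot y$ any multiple of $t^4$ of degree less than $q$. The resultant of $x'/t$ and $y'/t^3$ is not zero. So these variations give all multiples $\mathsf n$ of $t^5$ of degree at most $e+q-2$. The two substitutions give, up to sign,
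\[
y'=4y_4t^3+5y_5t^4+\cdots,\qquad xx'=2x_2^2t^3+5x_2x_3t^4+\cdots .
\]
These have degree at most $e+q-2$, and they are independent modulo $t^5$ since $x_2(x_2y_5-2x_3y_4)\ne0$. Thus $\mathsf n$ can be $t^3$ times any polynomial of degree at most $e+q-5$. As $e+q-5\ge2$, it takes arbitrary values at the $t_i$. This is a contradiction.
\end{proof}

\begin{lemma}\label{versal}
At the curve of Lemma \ref{rational}, the family {\rm(\ref{curve})} maps submersively to the product of the miniversal deformation spaces of the singular points.
\end{lemma}

\begin{proof}
Let $\mathcal J=(f_x,f_y)\subset\mathcal R$. We have to show that the monomials $\partial f/\partial\mu_j$ span $\mathcal R/\mathcal J$. At a node, $\mathcal J$ is the maximal ideal. At the point $A_4$ there are local coordinates in which the curve is $(s^2,s^5)$. Then $\mathcal J=(s^5,s^8)$, which contains $s^7\C\{s\}$. Hence $\mathcal J$ contains the ideal of $\C[t]$ generated by $t^7\prod(t-a)$, where $a$ runs through the $2g-4$ preimages of the nodes. This generator has degree $2g+3$.

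So every class in $\mathcal R/\mathcal J$ is represented by an element of $\mathcal R$ of degree at most $2g+2$. Since $eq-1=2g+e+q-2>2g+2$, the monomials of weight less than $eq$ span $\mathcal R/\mathcal J$. Those which are absent from (\ref{curve}) are $x^{q-1}$ and the $x^iy^{e-1}$ with $ie<q$. Up to constants they are the leading terms of $f_x$ and $x^if_y$, so they can be omitted.
\end{proof}

\subsection{The limit of the period map}

For $m=(m_4,m_6,m_8,m_{10})\in B_{2,5}$, let $C_m$ be the curve $y^2=x^5+m_4x^3+m_6x^2+m_8x+m_{10}$.

\begin{proposition}\label{tail}
There are a ball $W\subset\C^{n-4}$, an open neighbourhood $\mathcal N$ of $D=\{0\}\times B_{2,5}\times W$ in $\C\times B_{2,5}\times W$ which deformation retracts onto $D$, and a holomorphic map $\jmath:\mathcal N\setminus D\to B$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] The first homology of the curve over $\jmath(\lambda,m,w)$ is the orthogonal sum of $H_1(C_m,\Z)$ and a lattice with trivial monodromy.
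\item[{\rm(2)}] For a basis adapted to this sum, the period map extends holomorphically to the universal cover of $\mathcal N$. Over $D$ it is $\diag(\tau^{\mathrm I}(m),\tau^{\mathrm{II}}(w))$, where $\tau^{\mathrm I}(m)$ is the period matrix of $C_m$.
\item[{\rm(3)}] The tangent spaces of $D$ are elliptic.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{versal}, near the rational curve we can take coordinates on $\C^n$ which include the parameters $\nu=(\nu_4,\nu_6,\nu_8,\nu_{10})$ of the miniversal deformation of $A_4$ and smoothing parameters $\rho_3,\dots,\rho_g$ of the nodes. On $\nu=0$, normalise the point $A_4$. We obtain a family of curves of arithmetic genus $g-2$, whose central fibre is rational with $g-2$ nodes. Take their vanishing cycles as $\alpha$-cycles. By the usual formula for a nodal degeneration \cite[Chapter III]{Fay}, the period matrix is
\[
\tau^{\mathrm{II}}=\frac1{2\pi i}\diag(\log\rho_3,\dots,\log\rho_g)+(\text{holomorphic}).
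\]
The quadric of $\rho_j\,\partial/\partial\rho_j$ tends to a non-zero multiple of $\zeta_j^2$ at the central fibre. So we can choose a point with $\nu=0$ and all $\rho_j\ne0$ at which the quadrics of $\tau^{\mathrm{II}}$ have no non-trivial common zero. Let $(\nu,w)$ be coordinates centred at this point, with $w$ in a ball $W$ so small that this property holds on $W$. For $g=2$ there is nothing to choose.

Near the singular point, in suitable local coordinates, the curve with parameters $(\nu,w)$ is
\[
y^2=x^5+\nu_4x^3+\nu_6x^2+\nu_8x+\nu_{10},\qquad|x|<\varepsilon .
\]
Elsewhere it is smooth. For small $\nu$, the part of it near $|x|=\varepsilon$ is an annulus with coordinate $s$, where $s^2=x$. Replace the part over $|x|<\varepsilon$ by the disc $|s|<\sqrt\varepsilon$. This gives a holomorphic family $C'_{\nu,w}$ of compact Riemann surfaces of genus $g-2$ over a contractible base. For $\nu=0$ it is the family of normalisations just considered.

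Define $\jmath$ by $\nu_i=\lambda^im_i$, and let $\mathcal N$ be the set where this $\nu$ lies in a small fixed polydisc. Then $\mathcal N$ is star-shaped in $\lambda$. The substitution $x=\lambda^2\tilde x$, $y=\lambda^5\tilde y$ identifies the part over $|x|<\varepsilon$ with an open subset of $C_m$. Let $t$ be the local parameter of $C_m$ at $\infty$ with $\tilde x=t^{-2}$ and $\tilde y\sim t^{-5}$. For the appropriate sign of $s$ we have $st=\lambda$. So our curve is obtained by plumbing $C'_{\nu,w}$ and $C_m$ along $st=\lambda$, which gives (1).

At $\lambda=0$ the plumbing family has the fibre $C'_{0,w}\cup C_m$, with one separating node. In such a family the period matrix is holomorphic across $\lambda=0$, and its value there is block diagonal, with the period matrices of the components as blocks \cite[Chapter III]{Fay}. This is (2).

The period map of $B_{2,5}$ is a submersion, so the directions $m$ give all quadrics in $\zeta_1,\zeta_2$. The directions $w$ give quadrics in $\zeta_3,\dots,\zeta_g$ with no non-trivial common zero. This is (3).
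\end{proof}

\section{Solving the heat equations}\label{S5}

\subsection{Continuation to the Siegel space}

\begin{theorem}\label{continue}
Every solution $\varphi$ of {\rm(\ref{system})} is holomorphic on $\widetilde B\times\C^g$. If $\varphi$ is of finite determination, then
\[
\varphi=\varDelta^{-\kappa}G_0\,\Phi(\tau,\omega'^{-1}u)
\]
for a unique holomorphic solution $\Phi$ of {\rm(\ref{heat})} on $\HH_g\times\C^g$.
\end{theorem}

\begin{proof}
By Lemma \ref{gauge}, $\varphi$ corresponds to a solution $\vartheta$ along the period map. By Proposition \ref{tail}(3) and the openness of ellipticity, the tangent space of $B$ is elliptic at $\jmath(\lambda,m,w)$ for small $\lambda\ne0$. So Corollary \ref{converge} gives the first assertion.

Suppose that $\varphi$ is of finite determination, and let $\mathcal E$ be the finite-dimensional space of solutions along $\tau$ which corresponds to the span of its branches. A change of homology basis acts by (\ref{slash}). So we may lift $\jmath$ to the universal covers and assume that the basis is adapted, with $\alpha_1,\alpha_2,\beta_1,\beta_2\in H_1(C_m,\Z)$.

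Pull $\mathcal E$ back by $\jmath$. By Proposition \ref{remove}, applied on the universal cover $\widetilde{\mathcal N}$ of $\mathcal N$, its elements extend to solutions on $\widetilde{\mathcal N}$. Restrict them to $\lambda=0$ and a fixed $w$, and also fix $z''=(z_3,\dots,z_g)$. By Proposition \ref{tail}(2), the restrictions are solutions in $(z_1,z_2)$ along $\tau^{\mathrm I}:\widetilde B_{2,5}\to\HH_2$. By Corollary \ref{genus2} they come from a finite-dimensional space $\mathcal E_{z''}$ of solutions on $\HH_2\times\C^2$.

A loop in $B_{2,5}$ with monodromy $M$ gives a loop in $\mathcal N\setminus D$ with $\lambda$ small and constant. Its image in $B$ preserves $\mathcal E$ and has monodromy $M\oplus1$. On block diagonal period matrices, formula (\ref{slash}) for $M\oplus1$ reduces to the same formula for $M$, with $z''$ unchanged. Letting $\lambda\to0$, we see that $\mathcal E_{z''}$ is stable under the monodromy group of $B_{2,5}$. This group has finite index in $\Sp(4,\Z)$ by Lemma \ref{mon}. Theorem \ref{siegel} in genus two now shows that $\mathcal E_{z''}\subset\widehat\Theta$.

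Consequently $P_N(\alpha_1)\mathcal E_{z''}=0$ for some $N$ depending on $z''$. For each $N$, the set of $z''$ for which this holds is an analytic subset of $\C^{g-2}$. These countably many subsets cover $\C^{g-2}$, so one of them is the whole space. For this $N$, every element of $P_N(\alpha_1)\mathcal E$ is a solution on $\widetilde{\mathcal N}$ which vanishes, for all $z$, at a point over $D$. Lemma \ref{unique}, used first on $\widetilde{\mathcal N}$ and then on $\widetilde B$, gives
\[
P_N(\alpha_1)\,\mathcal E=0\qquad\text{on }\widetilde B\times\C^g .
\]
The monodromy preserves $\mathcal E$ and permutes the operators $\pi(v)$ as it permutes the cycles. Hence $P_N(v)\mathcal E=0$ for all $v$ in the $\Mon$-orbit of $\alpha_1$. This orbit spans $\R^{2g}$, since $\Mon\supset\Sp(2g,\Z)[2]$. Proposition \ref{difference} completes the proof.
\end{proof}

\subsection{The sigma function}

The divisor $(g-1)\infty$ is a theta characteristic on every $\mathscr C_\mu$. So the associated Riemann characteristic $\delta$ is half-integral, and it is fixed by $\Mon$ modulo $\Z^{2g}$. We use the following properties of the sigma function, proved by Nakayashiki \cite{N} and recalled in \cite{EGOY}. It is a homogeneous power series in $u$ with coefficients in $\Q[\mu]$. It reduces to a non-zero Schur polynomial at $\mu=0$. For each $\mu\in B$ it is a non-zero multiple of $G_0\,\theta[\delta](\tau,\omega'^{-1}u)$.

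The next formula goes back to \cite{BL04}, and it is proved in \cite{Gr,EGOY} for $g\le3$. We include a proof for all $(e,q)$, since we need it to identify the single-valued solutions.

\begin{proposition}\label{sigma}
The function $\hat\sigma=\varDelta^{-1/8}G_0\,\theta[\delta](\tau,\omega'^{-1}u)$ is a non-zero constant multiple of $\sigma(u)$, and the constant does not depend on $\mu$.
\end{proposition}

\begin{proof}
Write $\hat\sigma=b\,\sigma$, where $b$ has no zeros on $\widetilde B$. The coefficient in $\sigma$ of a monomial of the Schur polynomial has weight zero, so it is a non-zero constant. Thus $b$ is a constant times a Taylor coefficient of $\hat\sigma$.

Consider any branch of $\hat\sigma$ near a general point of $\varDelta=0$. By the transformation formula we may, at the cost of a constant factor, use a basis in which $\alpha_1$ is the vanishing cycle. Our forms are sections of the dualising sheaf near the node. So $\omega'$ and $\eta'$ are holomorphic at this point, and $\det\omega'\ne0$. Also $\tau-(2\pi i)^{-1}(\log\varDelta)\epsilon_{11}$ is holomorphic there.

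The monodromy $\tau\mapsto\tau+\epsilon_{11}$ changes a half-integral characteristic $(a,a')$ by $a'_1\mapsto a'_1+a_1+\frac12$. Since it fixes $\delta$, we have $a_1\equiv\frac12\pmod\Z$ for $\delta$. The theta series then shows that $\varDelta^{-1/8}\theta[\delta]$ is single-valued and holomorphic near the point. On $\varDelta=0$ it does not vanish identically in $z$.

As $\pi_1(B)$ is generated by meridians, $b$ is single-valued. It extends holomorphically and without zeros across the general points of $\varDelta=0$. By Hartogs' theorem it is an entire function on $\C^n$ without zeros. It is homogeneous, because $\hat\sigma$ and $\sigma$ are. Therefore it is constant.
\end{proof}

\subsection{The main theorem}

The functions (\ref{sigmara}) are $\sigma_{r,a}=\varDelta^{-\kappa}G_0\,\theta_{r,a}(\tau,\omega'^{-1}u)$.

\begin{theorem}\label{main}
Let $1<e<q$ be any coprime integers with $g\ge2$, and let $\kappa\in\C$.
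\begin{enumerate}
\item[{\rm(1)}] The solutions of {\rm(\ref{system})} of finite determination are exactly the finite linear combinations of the functions
\[
X_{v_1}\cdots X_{v_k}\,\sigma_{r,a}\qquad(k\ge0,\ v_i\in H_1(\mathscr C_\mu,\Z),\ r\ge1,\ a\in r^{-1}\Z^g).
\]
\item[{\rm(2)}] If $\kappa\in\Q$, the solutions with finitely many branches are exactly the finite linear combinations of the $\sigma_{r,a}$. If $\kappa\notin\Q$, the only such solution is zero.
\item[{\rm(3)}] If $\kappa\in\frac18+\Z$, the single-valued solutions are exactly the constant multiples of $\varDelta^{\frac18-\kappa}\sigma(u)$. For every other $\kappa$, the only single-valued solution is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\varphi$ be of finite determination, and let $\Phi$ be given by Theorem \ref{continue}. By Lemma \ref{gauge} and the uniqueness of $\Phi$, the branches of $\varphi$ correspond, up to constant factors, to the $\Phi|M$ with $M\in\Mon$. Since $\Mon$ has finite index, Theorem \ref{siegel} gives $\Phi\in\widehat\Theta$. Conversely, every element of $\widehat\Theta$ lies in a finite-dimensional stable space, so it gives a solution of finite determination. By Lemma \ref{gauge}, $\widehat\Theta$ corresponds to the stated span.

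(2) Consider the loop traced by a point of $B$ under the unit circle in $\C^\times$. Along it $\tau$ is constant, and hence so is $\vartheta$. The periods are multiplied by integer powers of the parameter, so $G_0$ returns to $\pm G_0$. Thus $\varphi$ is multiplied by $\pm\ee[-\kappa\,\mathrm{wt}\,\varDelta]$, where $\mathrm{wt}\,\varDelta$ is a positive integer. If $\varphi\ne0$ has finitely many branches, this gives $\kappa\in\Q$. For rational $\kappa$, the solution $\varphi$ has finitely many branches if and only if $\Phi$ has a finite orbit. By Theorem \ref{siegel} and Subsection \ref{theta}, this happens if and only if $\Phi\in\Theta$.

(3) Let $\varphi\ne0$ be single-valued. By (2) we have $\Phi\in\Theta$, and the line $\C\Phi$ is stable under $\Mon$. By Lemma \ref{mon} and Proposition \ref{line}, $\Phi$ is a multiple of some $\theta[m]$, and the half-integral characteristic $m$ is fixed by $\Mon$. The difference of $m$ and $\delta$ is an element of $H_1(\mathscr C_\mu,\Z/2\Z)$ fixed by the transvections of all vanishing cycles. It is therefore orthogonal to all vanishing cycles. They generate the homology, so $m\equiv\delta$.

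By Proposition \ref{sigma}, $\varphi$ is a constant multiple of $\varDelta^{\frac18-\kappa}\sigma(u)$. Conversely, this function solves (\ref{system}) for every $\kappa$. Since $\varDelta$ is reduced, it is single-valued exactly when $\frac18-\kappa\in\Z$.
\end{proof}

\begin{corollary}
Let $g\ge2$ and $\kappa=\frac18$. A formal power series in $u$ whose coefficients are holomorphic functions on $B$, and which satisfies the heat equations, is a constant multiple of $\sigma(u)$. In particular its coefficients are polynomials in $\mu$.
\end{corollary}

\begin{remark}
The solutions of (\ref{g1}) given in the Introduction show that the hypothesis $g\ge2$ is necessary. They are single-valued, and for non-polynomial $F$ their first coefficient has an essential singularity at the cusp, which no function in Theorem \ref{main}(1) has. Some finiteness condition on the monodromy is also necessary, since each $\varDelta^{-\kappa}G_0E_\xi$ is a solution. We do not know whether the second assertion of Theorem \ref{continue} holds for all solutions on $\widetilde B$. By Corollary \ref{genus2}, it does for $(e,q)=(2,5)$.
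\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnol'd, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol. II, Birkh\"auser, 1988.

\bibitem{BB} V. M. Buchstaber and E. Yu. Bunkova, \emph{Hyperelliptic sigma functions and Adler--Moser polynomials}, Funct. Anal. Appl. \textbf{55} (2021); arXiv:2106.10896.

\bibitem{BL04} V. M. Buchstaber and D. V. Leykin, \emph{Heat equations in a nonholonomic frame}, Funct. Anal. Appl. \textbf{38} (2004), 88--101.

\bibitem{BL08} V. M. Buchstaber and D. V. Leykin, \emph{Solution of the problem of differentiation of Abelian functions over parameters for families of $(n,s)$-curves}, Funct. Anal. Appl. \textbf{42} (2008), 268--278.

\bibitem{EGOY} J. C. Eilbeck, J. Gibbons, Y. \^Onishi and S. Yasuda, \emph{Theory of heat equations for sigma functions}, Glasgow Math. J. (2025), doi:10.1017/S0017089524000417; arXiv:1711.08395.

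\bibitem{Fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Fr} E. Freitag, \emph{Singular Modular Forms and Theta Relations}, Lecture Notes in Math. 1487, Springer, 1991.

\bibitem{Gr} D. Grant, \emph{A generalization of Jacobi's derivative formula to dimension two}, J. Reine Angew. Math. \textbf{392} (1988), 125--136.

\bibitem{Ho} R. Howe, \emph{Automorphic forms of low rank}, in Lecture Notes in Math. 880, Springer, 1981.

\bibitem{I} J. Igusa, \emph{Theta Functions}, Springer, 1972.

\bibitem{J} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

\bibitem{Me} G. Mess, \emph{The Torelli groups for genus 2 and 3 surfaces}, Topology \textbf{31} (1992), 775--790.

\bibitem{N} A. Nakayashiki, \emph{On algebraic expressions of sigma functions for $(n,s)$ curves}, Asian J. Math. \textbf{14} (2010), 175--212.

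\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{W} K. Weierstrass, \emph{Zur Theorie der elliptischen Functionen} (1882), Mathematische Werke, Bd. 2.

\bibitem{Z} M. Zerner, \emph{Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 1646--1648.

\end{thebibliography}
\end{document}
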